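\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\T}{\mathrm{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GM}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\given}{\,|\,}

\begin{document}

\begin{center}
{\large\bf SHANNON OPTIMALITY OF BAYESIAN \emph{D}-OPTIMAL DESIGNS:\\[2pt]
$O(p)$ EXTRA RUNS, AND SINGULAR PRIOR DISTRIBUTIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\small\noindent{\it Abstract:}
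Bayesian $D$-optimality is a surrogate for maximization of the expected gain in Shannon information, and its usual justification is a large-sample approximation. We determine how many runs its use can cost. Consider logistic, Poisson or multinomial logit regression with $p$ parameters and a normal prior distribution, whose precision is included in the criterion. We prove that, for every $n$, a Bayesian $D$-optimal design with $n+Kp$ runs is at least as informative as the best design with $n$ runs. The constant $K$ is explicit. It involves bounds on the prior means and variances of the linear predictors, and does not otherwise depend on $n$, $p$ or the design region. The order $p$ cannot be improved. The guarantee holds for every design at which a point exchange algorithm stops, and it extends to other strongly log-concave priors and to the criterion without prior precision. We then consider singular prior distributions, under which the standard criterion equals $-\infty$ for all designs. For a large class of generalized linear models, and under only logarithmic moment conditions, adding any fixed positive definite matrix to the information matrix gives a criterion that characterizes the asymptotically Shannon-optimal designs. For the default Cauchy prior in logistic regression, the greatest attainable information is $(p/2)\log n-(10p/\pi)\log\log n+O(1)$.
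\end{quotation}

\section{Introduction}

Since Lindley (1956), a standard Bayesian measure of the value of an experiment has been its expected gain in Shannon information. Let $\xi=(x_1,\ldots,x_n)\in\X^n$ be an exact design, with replication allowed. Let $y=(y_1,\ldots,y_n)$ be the responses, which are independent given the parameter vector $\beta\in\RR^p$. The expected gain and its greatest value are
\[
U(\xi)=I(\beta;y)=h(\beta)-h(\beta\given y),\qquad U_n^\ast=\sup_{\xi\in\X^n}U(\xi),
\]
where $I$ denotes mutual information and $h$ differential entropy.

In nonlinear problems $U$ involves a nested integral and is hard to optimize. It is therefore common to maximize instead
\begin{equation}
\phi_R(\xi)=E\log|R+M(\xi;\beta)|,
\label{eq:phi}
\end{equation}
where $M(\xi;\beta)$ is the Fisher information matrix, $R$ is a fixed non-negative definite matrix, and the expectation is over the prior distribution. The choice $R=0$ gives the Bayesian $D$-criterion of Chaloner and Larntz (1989). The version in which $R$ is the prior precision is discussed by Chaloner and Verdinelli (1995). Both are motivated by a normal approximation to the posterior, which suggests that $U(\xi)$ is close to
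\[
A_R(\xi)=h(\beta)-\tfrac p2\log(2\pi e)+\tfrac12\phi_R(\xi).
\]

This motivation leaves two questions open. The first is how much is lost in an experiment of a given size, particularly when $p$ is not small compared with $n$. For small logistic regression experiments, Overstall and Woods (2017) found designs with up to 20\% more information than the Bayesian $D$-optimal design. The second arises from the work of Waite (2018), who showed that several natural priors give $\phi_0(\xi)=-\infty$ for every design. Among them is the default prior for logistic regression of Gelman et al.\ (2008). Waite suggested changing either the prior or the criterion, but noted that the EW and mean efficiency criteria he considered lose the connection with Shannon information. Thus one would like to know which designs are most informative under such a prior.

We use the following terms.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
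\item A design $\xi$ is \emph{$\phi_R$-stable} if $\phi_R(\xi)>-\infty$ and $\phi_R$ cannot be increased by replacing one run with another point of $\X$. Designs that maximize $\phi_R$ are stable, and so are the local optima at which a point exchange algorithm stops.
\item A prior distribution is \emph{singular} if $\phi_0(\xi)=-\infty$ for all exact designs (Waite (2018)).
\item A sequence $\xi_n\in\X^n$ is \emph{asymptotically Shannon-optimal} if $U_n^\ast-U(\xi_n)\to0$.
\end{enumerate}

Earlier work bears on the two questions in several ways. Expansions of the form $U\approx A_R$ were obtained by Clarke and Barron (1990, 1994), Long et al.\ (2013) and Huang and Zhang (2018). These concern a fixed number of parameters and a given regular sequence of experiments, whereas comparison with $U_n^\ast$ requires control of all designs at once. Finite-sample bounds in terms of averaged information or covariance matrices were given by Efroimovich (1980), Aras et al.\ (2019) and Doumbouya, Vidard and Zahm (2026); they lead to criteria other than \eqref{eq:phi}. Greedy maximization of $U$ itself attains $(1-1/e)U_n^\ast$ (Krause and Guestrin (2005)), which permits a loss of order $p\log n$. For linear models, where $M$ does not depend on $\beta$, guarantees for exchange algorithms were proved by Madan et al.\ (2019) and Lau and Zhou (2022).

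In this paper we answer both questions for widely used classes of models. In Section~\ref{sec:finite} the loss is measured by a number of additional runs, as in the deficiency of Hodges and Lehmann (1970). Theorem~\ref{thm:main} shows that every stable design with $n+O(p)$ runs is at least as informative as every design with $n$ runs, and Proposition~\ref{prop:sharp} shows that this order is best possible. In Section~\ref{sec:singular} we allow heavy-tailed and irregular priors, and general link functions. Theorem~\ref{thm:designs} shows that $\phi_R$, with any positive definite $R$, identifies exactly the asymptotically Shannon-optimal designs, whether or not the prior is singular. Section~\ref{sec:discussion} discusses the limits of the results. Proofs are in the supplementary material that follows the references.

\section{The cost of Bayesian $D$-optimality in runs}
\label{sec:finite}

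\subsection{Models and prior distributions}

Write $M(\xi;\beta)=\sum_iM_{x_i}(\beta)$, and let $\preceq$ denote the Loewner order. Throughout Section~\ref{sec:finite} we make two assumptions.
\begin{enumerate}
\item[(M)] The response at $x$ has density $\exp\{t_x(y)^\T\beta-b_x(\beta)\}$, $\beta\in\RR^p$, with respect to a measure not depending on $\beta$, so that $M_x=\nabla^2b_x$. There are matrices $B_x\succeq0$ such that, with $\|u\|_x=(u^\T B_xu)^{1/2}$,
\begin{equation}
M_x(\beta+u)\preceq e^{\|u\|_x}M_x(\beta)\qquad\text{for all }\beta,u\in\RR^p.
\label{eq:sc}
\end{equation}
\item[(P)] The prior density is $e^{-V}$, where $V$ is twice continuously differentiable and $R_-\preceq\nabla^2V\preceq R_+$ for some positive definite matrices $R_-$ and $R_+$.
\end{enumerate}
Inequality \eqref{eq:sc} is a self-concordance condition of the kind used by Bach (2010). For a normal prior with covariance $\Sigma$, we take $R_-=R_+=\Sigma^{-1}$.

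Let $c_x(\beta)$ be the largest $c\in[0,1]$ such that $M_x(\beta)\succeq cB_x$. Define
\[
\sigma^2=\sup_{x\in\X}\tr(R_-^{-1}B_x),\qquad
\omega=\inf_{x\in\X}\exp\{E\log c_x(\beta)\},
\]
and assume that $\sigma<\infty$ and $\omega>0$. These two numbers are easily bounded in the standard models. Put $L=\sup_xE\|\beta\|_x$.

For \emph{logistic} and \emph{Poisson regression} with linear predictor $\eta=f(x)^\T\beta$, we have $M_x=w(\eta)f(x)f(x)^\T$, with $w(\eta)=e^\eta/(1+e^\eta)^2$ and $w(\eta)=e^\eta$ respectively. Since $|(\log w)'|\le1$, (M) holds with $B_x=f(x)f(x)^\T$. Since $w(\eta)\ge e^{-|\eta|}/4$, we have $\omega\ge e^{-L}/4$. Here $L=\sup_xE|\eta|$ and, for a normal prior, $\sigma^2$ is the largest prior variance of $\eta$.

In the \emph{multinomial logit model} used for choice experiments, $x$ is a set of $J$ alternatives with attribute vectors $f_1,\ldots,f_J$, chosen with probabilities $\pi_j\propto\exp(f_j^\T\beta)$. Take $B_x=\sum_{j<k}(f_j-f_k)(f_j-f_k)^\T$. Adding $u$ to $\beta$ multiplies each $\pi_j$, and hence each variance, by at most $e^{\|u\|_x}$, which gives \eqref{eq:sc}. Also $M_x=\sum_{j<k}\pi_j\pi_k(f_j-f_k)(f_j-f_k)^\T$ and $\pi_j\ge e^{-\|\beta\|_x}/J$, so $\omega\ge e^{-2L}/J^2$.

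Finally, fix the matrix $R$ in \eqref{eq:phi}, with $0\preceq R\preceq R_-$. Suppose there are $n_0\ge0$ points $z_j\in\X$ such that
\begin{equation}
R_+-R\preceq\sum_{j=1}^{n_0}B_{z_j}.
\label{eq:n0}
\end{equation}
Thus $n_0$ measures, in runs, the prior information that is left out of the criterion. For a normal prior with $R=\Sigma^{-1}$, we have $n_0=0$.

\subsection{Comparison with the most informative design}

The main result is Theorem~\ref{thm:main}, which rests on three lemmas. The first shows that $A_R$ never overstates the information, and bounds the information from above in terms of the leverages of the runs.

\begin{lemma}
\label{lem:bounds}
For any exact design $\xi$, let $H=R_++M(\xi;\beta)$, $\ell_i=\tr(H^{-1}M_{x_i})$ and $r_i=\tr(H^{-1}B_{x_i})$. Then
\[
A_R(\xi)\le U(\xi)\le A_{R_+}(\xi)+\frac16\sum_iE(\ell_ir_i).
\]
\end{lemma}

The lower bound is an application of the reverse logarithmic Sobolev inequality of Artstein-Avidan et al.\ (2012) and Caglar et al.\ (2016). The upper bound combines a weighted van Trees inequality, as in Gill and Levit (1995), with the identity of Guo, Shamai and Verd\'u (2005).

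The last term in Lemma~\ref{lem:bounds} need not be small, however large the design. However, it is large only when some runs have high leverage, and further replication of just those runs increases the criterion quickly. This leads to the key step. A \emph{weighted design} $\zeta$ assigns real weights $a_i\ge0$ to finitely many points $x_i$. Its \emph{size} is $\sum_ia_i$, and $\phi_R(\zeta)$ and $A_R(\zeta)$ are defined using $M(\zeta;\beta)=\sum_ia_iM_{x_i}(\beta)$.

\begin{lemma}
\label{lem:dominate}
For every $\xi\in\X^n$ there is a weighted design $\zeta$ with $A_R(\zeta)\ge U(\xi)$, whose size is at most
\[
n+\frac{e^{5\sigma^2}}{3\omega}\,p+\frac{e^{2\sigma^2}}{\omega}\,n_0.
\]
\end{lemma}

The third lemma returns from weighted designs to exact ones. Its proof adapts the argument of Madan et al.\ (2019) to a criterion that is averaged over a prior.

\begin{lemma}
\label{lem:exchange}
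Let $\xi\in\X^N$ be $\phi_R$-stable, with $N>2e^{4\sigma^2}p$. For every weighted design $\zeta$ of size $s$,
\[
\phi_R(\zeta)-\phi_R(\xi)\le p\left(\frac{s}{N-2e^{4\sigma^2}p}-1\right)_+.
\]
\end{lemma}

\begin{theorem}
\label{thm:main}
Assume (M), (P) and \eqref{eq:n0}. Let $K=3e^{5\sigma^2}/\omega$ and $m=K(p+n_0)$. Let $\xi$ be any $\phi_R$-stable design with $N>m$ runs. Then:
\begin{enumerate}[label=\emph{(\roman*)},itemsep=0pt]
\item $U(\xi)\ge U_n^\ast$ for every $n\le N-m$;
\item $U_N^\ast-U(\xi)\le pm/\{2(N-m)\}$.
\end{enumerate}
In particular, for a normal prior with $R=\Sigma^{-1}$, a Bayesian $D$-optimal design with at least $n+Kp$ runs has at least as much Shannon information as any design with $n$ runs.
\end{theorem}

Note that the number of extra runs does not grow with $n$, and that the design region enters only through $\sigma$, $\omega$ and $n_0$. When $K$ is bounded and $n_0=O(p)$, the proportion of runs lost tends to zero as soon as $N/p\to\infty$, at whatever rate $p$ grows. Moreover, the guarantee is obtained without evaluating $U$ and without finding a global optimum of $\phi_R$.

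\begin{example}
Consider first-order logistic regression, with $f(x)=(1,x^\T)^\T$ and $\X=[-1,1]^{p-1}$. Take the prior $\cN(0,\sigma^2I/p)$, so that $\eta$ has variance at most $\sigma^2$ in every dimension. Then $L\le\sigma$ and $K\le12e^{5\sigma^2+\sigma}$. For the criterion with $R=0$, let $n_0$ be the least power of two that is at least $p\max(1,\sigma^{-2})$. A two-level orthogonal array with $n_0$ runs has $\sum_jB_{z_j}=n_0I$, so \eqref{eq:n0} holds. Hence the original criterion of Chaloner and Larntz also requires only $O(p)$ extra runs.
\end{example}

\subsection{Sharpness}

The next result shows that $m$ cannot be replaced by a quantity that is $o(p)$ for fixed $\sigma$ and $\omega$. It also shows that $K$ cannot be an absolute constant.

\begin{proposition}
\label{prop:sharp}
For each integer $k\ge2$ there are $0<a<b$ such that the following holds for every $p$. Consider logistic regression with prior $\cN(0,I)$, $f(x)=x$ and $\X=\{ae_j,be_j:j=1,\ldots,p\}$, where the $e_j$ are the coordinate vectors. Then every $\phi_I$-stable design $\xi$ with $kp$ runs has $U(\xi)<U_p^\ast$.
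\end{proposition}

Here $n_0=0$, and neither $\sigma=b$ nor $\omega$ depends on $p$.

\section{Design under singular prior distributions}
\label{sec:singular}

\subsection{Generalized linear models}

We now fix $p$, and drop assumptions (M) and (P). Suppose that $y_i$ follows a generalized linear model with known dispersion and linear predictor $\eta_i=f(x_i)^\T\beta$. Write $\mu(\eta)$ and $v(\eta)$ for the mean and variance of the response. Then $M(\xi;\beta)=\sum_iw(\eta_i)f(x_i)f(x_i)^\T$, where $w=(\mu')^2/v$. Let $F$ be the model matrix and $w^\ast(\beta)=\sup_xw(f(x)^\T\beta)$. We assume the following.
\begin{enumerate}
\item[(G)] The set $f(\X)$ is bounded and spans $\RR^p$. The function $\mu$ is twice continuously differentiable on $\RR$, with $\mu'>0$. For some $C,a\ge0$,
\[
|(\log\mu')'(\eta)|+|(\log v)'(\eta)|\le C(1+|\eta|)^a.
\]
\item[(Q)] The prior has a density $\rho$, and $\log^+\rho(\beta)$, $\log(1+\|\beta\|)$ and $\log\{1+w^\ast(\beta)\}$ have finite expectations.
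\end{enumerate}

The conditions on $\mu$ and $v$ hold for logistic and Poisson regression with $a=0$, and for probit regression with $a=1$. They also hold for normal responses with the log link, which includes the exponential decay model $E(y)=e^{-\beta x}$ on a bounded time interval.

Condition (Q) requires no smoothness or positivity of $\rho$. For logistic and probit regression $w$ is bounded, so (Q) holds for any bounded density with a logarithmic moment. This includes uniform, log-normal, $t$ and Cauchy priors. Condition (Q) also covers the other types of singular prior found for these models by Waite (2018). One is a half-Cauchy rate, or a uniform lifetime, in the exponential decay model. Another is a negative half-Cauchy intercept in Poisson regression, with the remaining coefficients integrable and the joint density bounded.

\begin{theorem}
\label{thm:uniform}
Assume (G) and (Q), and let $R$ be any positive definite matrix. Then $U(\xi)-A_R(\xi)$ is bounded over all exact designs of all sizes. It tends to zero along every sequence of designs for which $\lambda_{\min}(F^\T F)\to\infty$.
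\end{theorem}

The matrix $R$ need not be related to the prior. Intuitively, $\phi_0$ treats a parameter value at which $M$ is exponentially small as if the posterior were exponentially wide. In fact the posterior cannot, on average, have greater entropy than the prior, and adding $R$ removes the spurious penalty.

\subsection{Design selection}

Write $\phi_{R,n}^\ast=\sup_{\xi\in\X^n}\phi_R(\xi)$.

\begin{theorem}
\label{thm:designs}
Assume (G) and (Q), and let $R$ be any positive definite matrix. Let $\xi_n\in\X^n$. Then, as $n\to\infty$:
\begin{enumerate}[label=\emph{(\roman*)},itemsep=0pt]
\item $U_n^\ast=h(\beta)-\frac p2\log(2\pi e)+\frac12\phi_{R,n}^\ast+o(1)$.
\item If either $U_n^\ast-U(\xi_n)$ or $\phi_{R,n}^\ast-\phi_R(\xi_n)$ is bounded, then
\[
U_n^\ast-U(\xi_n)=\tfrac12\{\phi_{R,n}^\ast-\phi_R(\xi_n)\}+o(1).
\]
Hence $\xi_n$ is asymptotically Shannon-optimal if and only if $\phi_{R,n}^\ast-\phi_R(\xi_n)\to0$.
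\item If the prior is not singular and $\phi_{0,n}^\ast-\phi_0(\xi_n)\to0$, then $\xi_n$ is asymptotically Shannon-optimal.
\end{enumerate}
\end{theorem}

Thus an experimenter with a singular prior can keep both the prior and the information-theoretic aim, by maximizing $E\log|I+M(\xi;\beta)|$. The determinant here is at least one, so it cannot vanish at extreme quadrature points. Part (iii) justifies the usual criterion whenever, under (G) and (Q), it is able to distinguish between designs at all.

Singularity does have a cost, which can now be calculated. The prior of Gelman et al.\ (2008) makes the coefficients independent and Cauchy, centred at zero, with scale $10$ for the intercept and $5/2$ for the others.

\begin{corollary}
\label{cor:gelman}
Consider logistic regression on $\X=[-1,1]^q$, where $f$ consists of $p$ distinct monomials including the constant. Under the prior of Gelman et al.\ (2008),
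\[
U_n^\ast=\frac p2\log n-\frac{10p}{\pi}\log\log n+O(1).
\]
\end{corollary}

In comparison with the usual rate $(p/2)\log n$, the effective sample size is divided by $(\log n)^{20/\pi}$. No choice of design avoids this.

\section{Discussion}
\label{sec:discussion}

Our results show that, in the models considered, Bayesian $D$-optimality achieves the purpose for which it was introduced. For canonical links and priors satisfying (P), it falls short of the best possible design by $O(p)$ runs, at every sample size. For general links and heavy-tailed priors, the criterion with $R\succ0$ loses nothing in the limit.

There are several limitations. The constant $K$ grows exponentially in $\sigma^2$ and has not been optimized, so for diffuse priors Theorem~\ref{thm:main} is informative only for large experiments. Stability refers to the exchange of whole runs under the exact criterion; quadrature error and exchange of single coordinates are not analysed. Theorems~\ref{thm:uniform} and~\ref{thm:designs} are for fixed $p$ and give no rate of convergence.

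Finally, the results do not cover general nonlinear regression, such as the compartmental model studied by Waite (2018). There, large Fisher information need not imply global identifiability, and the lower bound in Lemma~\ref{lem:bounds} can fail. For example, suppose that $\beta\sim\cN(0,1)$ and that $(\cos k\beta,\sin k\beta)$ is observed with standard normal errors. Then $U$ remains bounded as $k\to\infty$, although $\phi_R\to\infty$.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=1pt \parsep=0pt}
\item Alicki, R. and Fannes, M. (2004). Continuity of quantum conditional information. \emph{J. Phys. A} \textbf{37}, L55--L57.
\item Aras, E., Lee, K.-Y., Pananjady, A. and Courtade, T. A. (2019). A family of Bayesian Cram\'er--Rao bounds, and consequences for log-concave priors. arXiv:1902.08582.
\item Artstein-Avidan, S., Klartag, B., Sch\"utt, C. and Werner, E. (2012). Functional affine-isoperimetry and an inverse logarithmic Sobolev inequality. \emph{J. Funct. Anal.} \textbf{262}, 4181--4204.
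\item Bach, F. (2010). Self-concordant analysis for logistic regression. \emph{Electron. J. Statist.} \textbf{4}, 384--414.
\item Bakry, D., Gentil, I. and Ledoux, M. (2014). \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer.
\item Caglar, U., Fradelizi, M., Gu\'edon, O., Lehec, J., Sch\"utt, C. and Werner, E. M. (2016). Functional versions of $L_p$-affine surface area and entropy inequalities. \emph{Int. Math. Res. Not.} \textbf{2016}, 1223--1250. arXiv:1402.3250.
\item Chaloner, K. and Larntz, K. (1989). Optimal Bayesian design applied to logistic regression experiments. \emph{J. Statist. Plann. Inference} \textbf{21}, 191--208.
\item Chaloner, K. and Verdinelli, I. (1995). Bayesian experimental design: a review. \emph{Statist. Sci.} \textbf{10}, 273--304.
\item Clarke, B. S. and Barron, A. R. (1990). Information-theoretic asymptotics of Bayes methods. \emph{IEEE Trans. Inform. Theory} \textbf{36}, 453--471.
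\item Clarke, B. S. and Barron, A. R. (1994). Jeffreys' prior is asymptotically least favorable under entropy risk. \emph{J. Statist. Plann. Inference} \textbf{41}, 37--60.
\item Doumbouya, M., Vidard, A. and Zahm, O. (2026). Certified Bayesian optimal experimental design: from expected information gain to signal-to-noise ratio. arXiv:2609.32282.
\item Efroimovich, S. Y. (1980). Information contained in a sequence of observations. \emph{Probl. Inform. Transm.} \textbf{15}, 178--189.
\item Gelman, A., Jakulin, A., Pittau, M. G. and Su, Y.-S. (2008). A weakly informative default prior distribution for logistic and other regression models. \emph{Ann. Appl. Statist.} \textbf{2}, 1360--1383.
\item Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} \textbf{1}, 59--79.
\item Guo, D., Shamai, S. and Verd\'u, S. (2005). Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory} \textbf{51}, 1261--1282.
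\item Haussler, D. and Opper, M. (1997). Mutual information, metric entropy and cumulative relative entropy risk. \emph{Ann. Statist.} \textbf{25}, 2451--2492.
\item Hodges, J. L. and Lehmann, E. L. (1970). Deficiency. \emph{Ann. Math. Statist.} \textbf{41}, 783--801.
\item Huang, W. and Zhang, K. (2018). Information-theoretic bounds and approximations in neural population coding. \emph{Neural Comput.} \textbf{30}, 885--944.
\item Krause, A. and Guestrin, C. (2005). Near-optimal nonmyopic value of information in graphical models. \emph{Proc. 21st Conference on Uncertainty in Artificial Intelligence}.
\item Lau, L. C. and Zhou, H. (2022). A local search framework for experimental design. \emph{SIAM J. Comput.} \textbf{51}, 900--951.
\item Lindley, D. V. (1956). On a measure of the information provided by an experiment. \emph{Ann. Math. Statist.} \textbf{27}, 986--1005.
\item Long, Q., Scavino, M., Tempone, R. and Wang, S. (2013). Fast estimation of expected information gains for Bayesian experimental designs based on Laplace approximations. \emph{Comput. Methods Appl. Mech. Engrg.} \textbf{259}, 24--39.
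\item Madan, V., Singh, M., Tantipongpipat, U. and Xie, W. (2019). Combinatorial algorithms for optimal design. \emph{Proc. 32nd Conference on Learning Theory}.
\item Overstall, A. M. and Woods, D. C. (2017). Bayesian design of experiments using approximate coordinate exchange. \emph{Technometrics} \textbf{59}, 458--470.
\item Waite, T. W. (2018). Singular prior distributions and ill-conditioning in Bayesian $D$-optimal design for several nonlinear models. \emph{Statist. Sinica} \textbf{28}. arXiv:1506.02916.
\item Winter, A. (2016). Tight uniform continuity bounds for quantum entropies: conditional entropy, relative entropy distance and energy constraints. \emph{Comm. Math. Phys.} \textbf{347}, 291--313.
\end{list}}

\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\begin{center}{\large\bf Supplementary Material}\end{center}

\section{Proofs for Section~\ref{sec:finite}}

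For $W\succeq0$, write $\|u\|_W^2=u^\T Wu$. The following lemma is needed for both Lemma~\ref{lem:bounds} and Theorem~\ref{thm:uniform}. Under either (M) or (G), the likelihood is positive and continuously differentiable in $\beta$, and the score has mean zero. Also, $S_{abc}=\partial_aM_{bc}(\xi;\beta)$ is continuous in $\beta$ and symmetric in its three indices.

\begin{lemma}
\label{lem:vt}
Assume (M) or (G). Let the prior density be $e^{-V}$, where $V$ is twice continuously differentiable, $E(|V|+\|\beta\|^2)<\infty$, and $\nabla^2V\preceq R$ for a positive definite $R$. Suppose that $\phi_R(\xi)<\infty$. Put $H=R+M(\xi;\beta)$, and let $\kappa(\beta)$ be the value of $\sum_{a,b,c}S_{abc}^2$ in linear coordinates for which $H(\beta)=I$. Then
\begin{equation}
U(\xi)\le A_R(\xi)+\tfrac16E\kappa.
\label{eq:vt}
\end{equation}
Moreover, suppose that at a given $\beta$ there are matrices $B_i\succeq0$ for which the directional derivatives satisfy $-\|u\|_{B_i}M_{x_i}\preceq\partial_uM_{x_i}\preceq\|u\|_{B_i}M_{x_i}$ for all $u$. Then
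\begin{equation}
\kappa\le\sum_i\tr(H^{-1}M_{x_i})\tr(H^{-1}B_i).
\label{eq:kappa}
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:vt} we may assume that $E\kappa<\infty$. For $t>0$ introduce an auxiliary observation $Z_t=\sqrt t\,\beta+\varepsilon$, where $\varepsilon\sim\cN(0,I)$ is independent of $(\beta,y)$. Let $\hat\beta=E(\beta\given y,Z_t)$ and $e(t)=E\|\beta-\hat\beta\|^2$. We first bound $e(t)$ from below.

Let $g(\beta)$ be a continuously differentiable vector field with compact support, and let $\varrho$ be the joint density of $(\beta,y,Z_t)$. Put
\[
D=\frac{\dv_\beta(\varrho g)}{\varrho}
=(\dv g-g^\T\nabla V)+g^\T\nabla_\beta\log p(y\given\beta)+\sqrt t\,g^\T\varepsilon.
\]
Given $\beta$, the last two terms are independent and have mean zero. Two integrations by parts give $E(\dv g-g^\T\nabla V)^2=E[\tr\{(\nabla g)^2\}+g^\T(\nabla^2V)g]$, first for smooth $g$ and then in general by mollification. Hence
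\[
ED^2\le E[\tr\{(\nabla g)^2\}+g^\T(H+tI)g].
\]
Integration by parts in $\beta$, at fixed $(y,Z_t)$, gives $E\{(\beta_c-\hat\beta_c)D\}=-Eg_c$. Expanding $E(\beta_c-\hat\beta_c+D)^2\ge0$, we obtain
\begin{equation}
E(\beta_c-\hat\beta_c)^2\ge E[\,2g_c-g^\T(H+tI)g-\tr\{(\nabla g)^2\}\,].
\label{eq:gl}
\end{equation}

Let $G=(H+tI)^{-1}$ and $\Gamma_t=\sum_{a,b,c}(\partial_bG_{ac})(\partial_aG_{bc})$. This sum is invariant under orthogonal changes of coordinates. At a given $\beta$ we may therefore take $G$ to be diagonal, with entries $\gamma_a\le\|R^{-1}\|$. Then $\partial_bG_{ac}=-\gamma_a\gamma_cS_{abc}$ and $d\gamma_a/dt=-\gamma_a^2$. By the symmetry of $S$,
\[
\Gamma_t=\sum_{a,b,c}\gamma_a\gamma_b\gamma_c^2S_{abc}^2
=-\frac13\frac{d}{dt}\sum_{a,b,c}\gamma_a\gamma_b\gamma_cS_{abc}^2.
\]
The last sum equals $\kappa$ at $t=0$ and decreases to zero. Thus $\Gamma_t\ge0$ and $\int_0^\infty\Gamma_t\,dt=\kappa/3$.

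Now take $g=\chi Ge_c$ in \eqref{eq:gl}, where $\chi$ is a smooth cut-off function with values in $[0,1]$, and sum over $c$. The first two terms give $(2\chi-\chi^2)\tr G$. In the above coordinates, the trace terms sum to
\[
\chi^2\Gamma_t-2\chi\sum_{a,b}(\partial_b\chi)\gamma_a^2\gamma_bS_{aab}+\|G\nabla\chi\|^2
\le\Gamma_t+C(\|\nabla\chi\|\kappa^{1/2}+\|\nabla\chi\|^2),
\]
where $C$ depends only on $p$ and $R$. Letting $\chi\uparrow1$ with $\sup\|\nabla\chi\|\to0$ gives $e(t)\ge E\tr G-E\Gamma_t$.

Guo, Shamai and Verd\'u (2005) show that, for a random vector $X$ with finite second moment, the derivative in $t$ of $I(X;\sqrt tX+\varepsilon)$ is half the minimum mean squared error of estimating $X$ from $\sqrt tX+\varepsilon$. Applying this conditionally on $y$,
\[
I(\beta;Z_t\given y)=\tfrac12\int_0^te(s)\,ds
\ge\tfrac12E\log\frac{|H+tI|}{|H|}-\tfrac16E\kappa
\ge\tfrac p2\log t-\tfrac12\phi_R(\xi)-\tfrac16E\kappa.
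\]
On the other hand, Gibbs' inequality and $\nabla^2V\preceq R$ give
\[
I(\beta;Z_t)\le EV(\beta+\varepsilon/\sqrt t)-\tfrac p2\log\frac{2\pi e}{t}
\le h(\beta)+\frac{\tr R}{2t}-\tfrac p2\log\frac{2\pi e}{t}.
\]
Since $y$ and $Z_t$ are independent given $\beta$,
\[
I(y;Z_t)=I(\beta;Z_t)-I(\beta;Z_t\given y)\le A_R(\xi)+\tfrac16E\kappa+\frac{\tr R}{2t}.
\]
As $t\to\infty$, $Z_t/\sqrt t\to\beta$. Mutual information is lower semicontinuous under weak convergence, so \eqref{eq:vt} follows.

For \eqref{eq:kappa}, use coordinates in which $H=I$. The hypothesis gives $\partial_aM_{x_i}=M_{x_i}^{1/2}C_{ia}M_{x_i}^{1/2}$, where $C_{ia}$ has operator norm at most $\|e_a\|_{B_i}$. Thus $\partial_aM$ is the product of the block row $(M_{x_1}^{1/2},\ldots,M_{x_n}^{1/2})$ and the block column with entries $C_{ia}M_{x_i}^{1/2}$. The block row has operator norm at most one, because $M\preceq I$. So the squared Frobenius norm of $\partial_aM$ is at most $\sum_i\|e_a\|_{B_i}^2\tr M_{x_i}$. Summing over $a$ gives \eqref{eq:kappa}.
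\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bounds}]
Under (P), $V$ has quadratic growth and the prior has all moments. By \eqref{eq:sc}, $\log|H|$ is Lipschitz in $\beta$, so $\phi_{R_+}(\xi)$ is finite. Differentiating \eqref{eq:sc} in the directions $\pm u$ gives the hypothesis for \eqref{eq:kappa}, with $B_i=B_{x_i}$. The upper bound now follows from Lemma~\ref{lem:vt}, applied with $R_+$.

For the lower bound we use Theorem 1 of Caglar et al.\ (2016). It states that if $X$ has a log-concave density $e^{-\psi}$ on $\RR^p$, then
\[
h(X)\le\tfrac p2\log(2\pi e)-\tfrac12E\log|\nabla^2\psi(X)|.
\]
By (M), for every $y$ the posterior is log-concave, with $\nabla^2\psi=\nabla^2V+M(\xi;\beta)\succeq R+M(\xi;\beta)$. Averaging over $y$ turns the posterior expectation into a prior expectation. Hence $h(\beta\given y)\le\frac p2\log(2\pi e)-\frac12\phi_R(\xi)$.
\end{proof}

Two further tools are needed. The first is that, for $W,W_1,\ldots,W_k\succeq0$ with $H=W+\sum_jW_j\succ0$, and for any $a_j>0$,
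\begin{equation}
\log\Big|W+\sum_ja_jW_j\Big|\ge\log|H|+\sum_j\tr(H^{-1}W_j)\log a_j.
\label{eq:tangent}
\end{equation}
Indeed, by the Cauchy--Binet formula the determinant is a polynomial in the $a_j$ with non-negative coefficients. Its logarithm is therefore convex in $(\log a_1,\ldots,\log a_k)$, and \eqref{eq:tangent} is the tangent inequality at the origin.

The second is a comparison of moments. Say that $z(\beta)$ has \emph{rate} $c$ if either $z\equiv0$, or $z>0$ and $\log z$ is $c$-Lipschitz for the norm $\|\cdot\|_{R_-}$. Rates add under multiplication and division. Write $\GM(z)=\exp(E\log z)\le Ez$ for the geometric mean. If $z$ has rate $c$, then
\begin{equation}
Ez\le e^{c^2/2}\GM(z),\qquad Ez^2\le e^{c^2}(Ez)^2.
\label{eq:herbst}
\end{equation}
This is Herbst's argument. By (P) and the Bakry--\'Emery criterion, the prior satisfies the logarithmic Sobolev inequality $\operatorname{Ent}(g^2)\le2E\|\nabla g\|^2_{R_-^{-1}}$, where $\operatorname{Ent}(z)=Ez\log(z/Ez)$; see Bakry, Gentil and Ledoux (2014, Ch.~5). Taking $g^2=z^t$ shows that the derivative of $t^{-1}\log Ez^t$, which is $\operatorname{Ent}(z^t)/(t^2Ez^t)$, is at most $c^2/2$. Integration over $(0,1]$ and $[1,2]$ gives \eqref{eq:herbst}.

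Now $\|u\|_x\le\sigma\|u\|_{R_-}$. Let $H(\beta)$ be any sum of a constant non-negative definite matrix and the information matrix of a weighted design. By \eqref{eq:sc},
\[
e^{-\sigma\|u\|_{R_-}}H(\beta)\preceq H(\beta+u)\preceq e^{\sigma\|u\|_{R_-}}H(\beta).
\]
In particular, whether $H$ is invertible does not depend on $\beta$. When it is invertible,
\begin{equation}
c_x\text{ and }\tr(H^{-1}B_x)\text{ have rate }\sigma,\qquad\tr(H^{-1}M_x)\text{ has rate }2\sigma.
\label{eq:rates}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:dominate}]
Use the notation of Lemma~\ref{lem:bounds}, and note that $\sum_i\ell_i\le p$. Let $t_i=E(\ell_ir_i)/(3E\ell_i)$, with $t_i=0$ if $\ell_i\equiv0$. Let $\zeta_1$ give weight $e^{t_i}$ to $x_i$. By \eqref{eq:tangent} and Lemma~\ref{lem:bounds},
\[
A_{R_+}(\zeta_1)\ge A_{R_+}(\xi)+\tfrac12\sum_it_iE\ell_i\ge U(\xi).
\]
We next bound the size of $\zeta_1$. Since $\ell_i\ge c_{x_i}r_i$, we have $\GM(r_i)\le\GM(\ell_i)/\omega$. By \eqref{eq:rates} the product $\ell_ir_i$ has rate $3\sigma$, so \eqref{eq:herbst} gives
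\[
E(\ell_ir_i)\le e^{9\sigma^2/2}\GM(\ell_i)\GM(r_i)\le e^{9\sigma^2/2}(E\ell_i)^2/\omega.
\]
Also $r_i\le\sigma^2$, and so $t_i\le\sigma^2/3$. Therefore
\[
\sum_i(e^{t_i}-1)\le e^{\sigma^2/3}\sum_it_i\le\frac{e^{5\sigma^2}}{3\omega}\sum_iE\ell_i\le\frac{e^{5\sigma^2}}{3\omega}\,p.
\]

It remains to replace $R_+$ by $R$. Form $\zeta$ from $\zeta_1$ by adding weight $k=e^{2\sigma^2}/\omega$ at each point $z_j$ in \eqref{eq:n0}. Let
\[
\tilde H=R+M(\zeta_1;\beta)+\sum_jB_{z_j}\succeq R_++M(\zeta_1;\beta),\qquad\tilde r_j=\tr(\tilde H^{-1}B_{z_j}).
\]
Using $M_{z_j}\succeq c_{z_j}B_{z_j}$, then \eqref{eq:tangent}, and then $\log a\ge1-1/a$, we find that
\[
\log|R+M(\zeta;\beta)|\ge\log|\tilde H|+\sum_j\Big(\tilde r_j-\frac{\tilde r_j}{kc_{z_j}}\Big).
\]
The ratio $\tilde r_j/c_{z_j}$ has rate $2\sigma$, so its expectation is at most $e^{2\sigma^2}\GM(\tilde r_j)/\omega\le kE\tilde r_j$. The sum thus has non-negative expectation. Hence $A_R(\zeta)\ge A_{R_+}(\zeta_1)\ge U(\xi)$, and $\zeta$ has the required size.
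\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Here let $H=R+M(\xi;\beta)$, which is invertible because $\phi_R(\xi)>-\infty$. Put $\ell_i=\tr(H^{-1}M_{x_i})$ and $d=\sum_iE\ell_i\le p$. Choose $i$ with $E\ell_i\le d/N<1$, and let $H_-=H-M_{x_i}$. If $H_-$ were singular, then $H^{-1}M_{x_i}$ would have an eigenvalue equal to one for every $\beta$, giving $E\ell_i\ge1$. Hence $H_-$ is invertible.

Fix $x\in\X$. Let $u=\tr(H_-^{-1}M_{x_i})$ and $u_x=\tr(H^{-1}M_x)\le\tr(H_-^{-1}M_x)$. Considering eigenvalues gives
\[
\ell_i\ge\frac{u}{1+u},\qquad
\log\frac{|H|}{|H_-|}\le u,\qquad
\log\frac{|H_-+M_x|}{|H_-|}\ge\log(1+u_x)\ge\frac{u_x}{1+u_x}.
\]
Stability states that $E\log|H_-+M_x|\le E\log|H|$. Hence $E\{u_x/(1+u_x)\}\le Eu$.

Put $C=e^{4\sigma^2}$ and $\psi(t)=t/(1+Ct)$, an increasing function. If $z\not\equiv0$ has rate $2\sigma$, then the Cauchy--Schwarz inequality and \eqref{eq:herbst} give
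\[
E\frac{z}{1+z}\ge\frac{(Ez)^2}{Ez+Ez^2}\ge\psi(Ez).
\]
The resulting bound is trivial if $z\equiv0$. It applies to both $u$ and $u_x$, so $\psi(Eu_x)\le Eu$ and $\psi(Eu)\le d/N$. Since $\psi(\psi(t))=t/(1+2Ct)$, it follows that
\[
Eu_x\le\frac{d}{N-2Cd}\le\frac{d}{N-2Cp}\qquad\text{for all }x\in\X.
\]
Finally, by concavity of the log-determinant,
\[
\phi_R(\zeta)-\phi_R(\xi)\le E\tr[H^{-1}\{M(\zeta;\beta)-M(\xi;\beta)\}]\le d\Big(\frac{s}{N-2Cp}-1\Big).
\]
The result follows because $0\le d\le p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m_1=e^{5\sigma^2}p/(3\omega)+e^{2\sigma^2}n_0/\omega$ and $m_2=2e^{4\sigma^2}p$. As $\omega\le1$, we have $m_1+m_2\le m$. Given any $n$ and any $\xi'\in\X^n$, let $\zeta$ be the weighted design provided for $\xi'$ by Lemma~\ref{lem:dominate}. By Lemmas~\ref{lem:bounds} and~\ref{lem:exchange},
\[
U(\xi')-U(\xi)\le A_R(\zeta)-A_R(\xi)
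\le\frac p2\Big(\frac{n+m_1}{N-m_2}-1\Big)_+
\le\frac{p\,(n+m-N)_+}{2(N-m)}.
\]
Take the supremum over $\xi'$. The cases $n\le N-m$ and $n=N$ give (i) and (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $\iota(c)$ be the information in a single run at $ce_1$. The response is marginally a fair coin. Its conditional entropy given $\beta$ tends to $\log2$ as $c\to0$, and to zero as $c\to\infty$. Hence $\iota(c)\to0$ and $\iota(c)\to\log2$ in the two limits. Fix $a$ with $k\,\iota(a)<\frac12\log2$.

All information matrices in this model are diagonal. Suppose that a design with $kp$ runs has a run at some $be_j$. Removing it decreases $\phi_I$ by at most
\[
E\log\{1+b^2w(b\beta_1)\}\le b^{-1}\int_\RR\log(1+b^2e^{-|t|})\,dt=O(b^{-1}\log^2b).
\]
Some coordinate $l$ carries at most $k$ of the remaining runs. Adding a run at $ae_l$ then increases $\phi_I$ by at least
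\[
E\log\Big\{1+\frac{a^2w(a\beta_1)}{1+ka^2+kb^2w(b\beta_1)}\Big\}.
\]
This has a positive limit as $b\to\infty$, since $b^2w(b\beta_1)\to0$ almost surely. Neither bound depends on $p$. We may therefore fix $b$ so large that this exchange is always an improvement and $\iota(b)>\frac12\log2$.

A stable design $\xi$ then uses only the points $ae_j$. By conditional independence, $U(\xi)\le kp\,\iota(a)<p\,\iota(b)$. The last quantity is the information in the $p$-run design $(be_1,\ldots,be_p)$.
\end{proof}

\section{Proofs for Section~\ref{sec:singular}}

Write $s=s(\beta)=1+\|\beta\|$, $f_i=f(x_i)$ and $H(\beta)=R+M(\xi;\beta)$. Constants $C$ may change from line to line. They depend on the model and on $R$, but never on the design. In Lemmas~\ref{lem:upper} and~\ref{lem:lower} they do not depend on the prior either.

By (G), if $0<\delta\le1$ and $\|\beta'-\beta\|\le\delta s(\beta)^{-a}$, then at every $x\in\X$
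\begin{equation}
\text{the values of each of $\mu'$, $v$ and $w$ at $\beta$ and $\beta'$ differ by a factor of at most $e^{C\delta}$.}
\label{eq:local}
\end{equation}
Also $w_\ast(\beta)=\inf_xw(f(x)^\T\beta)$ is positive, and $M\succeq w_\ast F^\T F$. Hence $\lambda_{\min}(F^\T F)\to\infty$ implies that $\lambda_{\min}(M)\to\infty$ for every $\beta$.

Let $Q$ be the distribution with density proportional to $s^{-p-1}$. Under (Q), $h(\beta)$ is finite: it is at least $-E\log^+\rho$, and it is bounded above by Gibbs' inequality applied with $Q$. The criterion $\phi_R(\xi)$ is finite too. Define
\[
\Delta(\rho,\xi)=U(\xi)-A_R(\xi)=\tfrac p2\log(2\pi e)-h(\beta\given y)-\tfrac12\phi_R(\xi).
\]

\begin{lemma}
\label{lem:upper}
Under (G) and (Q), $\Delta(\rho,\xi)\le C\,E(1+\log s)+E\log^+\rho$ for every design $\xi$.
\end{lemma}

\begin{proof}
We use a standard bound (cf.\ Haussler and Opper (1997)). Let $P_\beta$ be the law of $y$ given $\beta$, and let $P_Q=\int P_\beta\,dQ$. For any set $\mathcal E_\beta$, restricting this mixture to $\mathcal E_\beta$ and using convexity gives
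\[
\mathrm{KL}(P_\beta\|P_Q)\le-\log Q(\mathcal E_\beta)+\sup_{\beta'\in\mathcal E_\beta}\mathrm{KL}(P_\beta\|P_{\beta'}).
\]
Take $\mathcal E_\beta=\{\beta+u:u^\T H(\beta)u\le\lambda_{\min}(R)s^{-2a}\}$. On this set $\|u\|\le s^{-a}\le1$, so $Q(\mathcal E_\beta)\ge C^{-1}s^{-p-1-ap}|H|^{-1/2}$.

In a one-parameter exponential family, the divergence between the members with means $\mu_1$ and $\mu_2$ is at most $(\mu_1-\mu_2)^2/(2v_{\min})$. Here $v_{\min}$ is the least variance at an intermediate mean. By \eqref{eq:local}, therefore, $\mathrm{KL}(P_\beta\|P_{\beta+u})\le Cu^\T Mu\le C$ on $\mathcal E_\beta$. Thus
\[
U(\xi)\le E\,\mathrm{KL}(P_\beta\|P_Q)\le\tfrac12\phi_R(\xi)+C\,E(1+\log s).
\]
The result follows since $-h(\beta)\le E\log^+\rho$.
\end{proof}

\begin{lemma}
\label{lem:lower}
Under (G) and (Q), $\Delta(\rho,\xi)\ge-C\,E(1+\log s)$ for every design $\xi$. Moreover, $\liminf\Delta(\rho,\xi)\ge0$ as $\lambda_{\min}(F^\T F)\to\infty$.
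\end{lemma}

\begin{proof}
Fix $0<\delta\le1$. Divide each cube $k+[0,1)^p$, $k\in\mathbb Z^p$, into cubical cells of side $1/\lceil C_0\delta^{-1}s(k)^a\rceil$, where $C_0=\sqrt p(1+\sqrt p)^a$. A cell with centre $c$ then has diameter at most $\delta s(c)^{-a}$. Let $J$ be the cell containing $\beta$. Since $Q(J)\ge C_\delta^{-1}s^{-p-1-ap}$, its discrete entropy satisfies
\begin{equation}
\cH(J)\le-E\log Q(J)\le C_\delta\,E(1+\log s).
\label{eq:cell}
\end{equation}

Given $J$, with centre $c$, let $\alpha_i$ be the value of $\mu'/v$ at $f_i^\T c$. Put $H_c=H(c)$ and
\[
T=\sum_i\alpha_iy_if_i,\qquad\Psi(\beta)=\sum_i\alpha_i\mu(f_i^\T\beta)f_i+R(\beta-c).
\]
The Jacobian $\nabla\Psi$ is symmetric and $\nabla\Psi\succeq R$, so $\Psi$ is a diffeomorphism of $\RR^p$. For $\beta$ in the cell, \eqref{eq:local} gives $\nabla\Psi\succeq e^{-C\delta}H_c$ and $\operatorname{Cov}(T\given\beta)\preceq e^{C\delta}H_c$. It follows that
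\[
E\{\|\Psi(\beta)-T\|^2_{H_c^{-1}}\given\beta\}\le pe^{C\delta}+\|R\|\delta^2.
\]
Apply Gibbs' inequality, given $(y,J)$, with the density for $\beta$ under which $\Psi(\beta)\sim\cN(T,H_c)$. This yields
\begin{align*}
h(\beta\given y,J)
&\le\tfrac p2\log(2\pi)+\tfrac12E\log|H_c|+\tfrac12E\|\Psi(\beta)-T\|^2_{H_c^{-1}}-E\log|\nabla\Psi|\\
&\le\tfrac p2\log(2\pi e)-\tfrac12\phi_R(\xi)+C\delta,
\end{align*}
where \eqref{eq:local} was used again to replace $H_c$ by $H(\beta)$. As $h(\beta\given y)=h(\beta\given y,J)+\cH(J\given y)$, we obtain
\begin{equation}
\Delta(\rho,\xi)\ge-C\delta-\cH(J\given y).
\label{eq:lower}
\end{equation}
Taking $\delta=1$ and using \eqref{eq:cell} proves the first claim.

For the second claim, by \eqref{eq:lower} it suffices to show that $\cH(J\given y)\to0$ for each fixed $\delta$. Let $\beta'$ be drawn from the posterior, independently of $\beta$ given $y$. Put $W=F^\T F$ and $\nu(\beta)=E(F^\T y\given\beta)=\sum_i\mu(f_i^\T\beta)f_i$. On the event that $\|\beta\|\le b$ and $\|\beta'\|\le b$, the mean value theorem gives $\|\beta-\beta'\|_W^2\le C_b(\beta-\beta')^\T\{\nu(\beta)-\nu(\beta')\}$. Hence, on this event,
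\[
\|\beta-\beta'\|_W\le C_b\{\|\nu(\beta)-F^\T y\|_{W^{-1}}+\|\nu(\beta')-F^\T y\|_{W^{-1}}\}.
\]
We have $\operatorname{Cov}(F^\T y\given\beta)\preceq C_bW$ when $\|\beta\|\le b$, and $(\beta',y)$ has the same law as $(\beta,y)$. So the second moment of the right-hand side on this event is bounded uniformly in the design. Since $\lambda_{\min}(W)\to\infty$ and $b$ is arbitrary, $\beta-\beta'\to0$ in probability. Cell boundaries have prior probability zero, so $\Pr(\beta'\notin J)\to0$.

Enumerate the cells, and let $J_k$ be obtained from $J$ by merging all but the first $k$. Then
\[
\cH(J\given y)\le\cH(J_k\given y)+\cH(J)-\cH(J_k).
\]
For fixed $k$, $\cH(J_k\given y)\to0$ by Fano's inequality. The difference $\cH(J)-\cH(J_k)$ does not depend on the design, and tends to zero as $k\to\infty$ because $\cH(J)$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, it remains to show that $\limsup\Delta(\rho,\xi)\le0$ as $\lambda_{\min}(F^\T F)\to\infty$.

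First let $\tilde\rho=e^{-V}$ be the convolution of a compactly supported density with $\cN(0,\tau I)$. It is bounded and has all moments. By (G), $|\log w|$ grows at most polynomially, so $\tilde\rho$ satisfies (Q). Also $\nabla^2V\preceq R'=I/\tau$, because $\|\beta\|^2/(2\tau)-V$ is the logarithm of a Laplace transform and hence convex. By (G), we may use \eqref{eq:kappa} with $B_i=Cs^{2a}f_if_i^\T$. Under $\tilde\rho$, Lemma~\ref{lem:vt} and dominated convergence now give
\[
U(\xi)-A_{R'}(\xi)\le C\,E\{s^{2a}\|(R'+M)^{-1}\|\}\to0.
\]
The difference $\log|R'+M|-\log|R+M|$ is bounded and tends to zero for every $\beta$. Therefore $\limsup\Delta(\tilde\rho,\xi)\le0$.

To pass to $\rho$ we use the mixing device of Alicki and Fannes (2004) and Winter (2016). We omit $\xi$ from the notation. Consider a mixture $(1-\alpha)\rho_1+\alpha\rho_2$ of priors satisfying (Q), with component label $\Lambda$. The criterion $\phi_R$ is linear in the prior, and $h(\beta\given y)-h(\beta\given y,\Lambda)=I(\beta;\Lambda\given y)$. Hence, with $\cH_2$ the binary entropy function,
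\begin{equation}
0\le(1-\alpha)\Delta(\rho_1)+\alpha\Delta(\rho_2)-\Delta\{(1-\alpha)\rho_1+\alpha\rho_2\}\le\cH_2(\alpha).
\label{eq:mix}
\end{equation}

By truncating $\rho$ to a large ball and then taking $\tau$ small, we can choose $\tilde\rho$ as above so that $\int|\rho-\tilde\rho|(1+\log s)$ is arbitrarily small. Let $\epsilon=\int(\rho-\tilde\rho)_+$, which we may assume is positive. The densities $\rho_\pm=(\rho-\tilde\rho)_\pm/\epsilon$ satisfy (Q), and $\rho+\epsilon\rho_-=\tilde\rho+\epsilon\rho_+$. Apply \eqref{eq:mix} to both sides of this identity, with $\alpha=\epsilon/(1+\epsilon)$. This gives
\[
\Delta(\rho)-\Delta(\tilde\rho)\le\epsilon\Delta(\rho_+)-\epsilon\Delta(\rho_-)+(1+\epsilon)\cH_2(\alpha).
\]
By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, and since $\rho_+\le\rho/\epsilon$, the right-hand side is at most
\[
C\int|\rho-\tilde\rho|(1+\log s)+\int(\rho-\tilde\rho)_+\log^+\rho+\epsilon\log(1/\epsilon)+2\cH_2(\alpha).
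\]
This bound does not depend on the design, and each term tends to zero as the approximation improves. For the second term this follows by dominated convergence, since the integrand is at most $\rho\log^+\rho$. Hence $\limsup\Delta(\rho,\xi)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:designs}]
We first show that
\begin{equation}
0\le\phi_{R,n}^\ast-\phi_{R,n-1}^\ast=O(1/n).
\label{eq:increment}
\end{equation}
Removing run $i$ from an $n$-run design decreases $\log|H|$ by $\log(1+u_i)$, where $u_i=w(\eta_i)f_i^\T(H-M_{x_i})^{-1}f_i\le Cw^\ast$. The leverages $\ell_i=u_i/(1+u_i)$ sum to at most $p$. Also $(1-\ell_i)\log(1+u_i)\le\ell_i$, so
\[
\sum_i\log(1+u_i)\le\sum_i\ell_i\{1+\log(1+u_i)\}\le p\{1+\log(1+Cw^\ast)\}.
\]
The right-hand side is integrable by (Q). Removing the run with the smallest expected decrease proves \eqref{eq:increment}.

Next we show that
\begin{equation}
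\text{if $\phi_{R,n}^\ast-\phi_R(\xi_n)$ is bounded, then $\lambda_{\min}(F^\T F)\to\infty$ along $\xi_n$.}
\label{eq:diverge}
\end{equation}
Suppose instead that $\lambda_{\min}(F^\T F)\le b$ along a subsequence, so that $\lambda_{\min}(H)\le\|R\|+bw^\ast$. Let $\xi_0$ be a $p$-run design with non-singular model matrix, and let $M_0=M(\xi_0;\beta)$. Adding $k$ copies of $\xi_0$ to $\xi_n$ increases $\phi_R$ by
\[
E\log|I+kH^{-1}M_0|\ge E\log\Big\{1+\frac{k\lambda_{\min}(M_0)}{\|R\|+bw^\ast}\Big\}.
\]
This lower bound is free of $n$ and tends to infinity with $k$. However, the increase is at most $\phi_{R,n+kp}^\ast-\phi_R(\xi_n)$. By \eqref{eq:increment}, the upper limit of this quantity as $n\to\infty$ is finite and does not depend on $k$. This contradiction proves \eqref{eq:diverge}.

By the first part of Theorem~\ref{thm:uniform}, $U_n^\ast-U(\xi_n)$ is bounded if and only if $\phi_{R,n}^\ast-\phi_R(\xi_n)$ is bounded. In that case \eqref{eq:diverge} and the second part of Theorem~\ref{thm:uniform} give $U(\xi_n)-A_R(\xi_n)\to0$. Applying this to designs within $1/n$ of $U_n^\ast$, and to designs within $1/n$ of $\phi_{R,n}^\ast$, proves (i). Part (ii) follows by subtraction.

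For (iii), now let $\xi_0$ be a design with $\phi_0(\xi_0)>-\infty$, having $l$ runs and information matrix $M_0$. For any design $\xi$ that contains $k$ copies of $\xi_0$,
\[
0\le\phi_R(\xi)-\phi_0(\xi)\le\epsilon_k:=E\log|I+k^{-1}R^{1/2}M_0^{-1}R^{1/2}|.
\]
Since $\epsilon_1=\phi_R(\xi_0)-\phi_0(\xi_0)$ is finite, $\epsilon_k\to0$ by dominated convergence. The other $n-kl$ runs can be chosen freely, so $\phi_{0,n}^\ast\ge\phi_{R,n-kl}^\ast-\epsilon_k$. Together with \eqref{eq:increment}, this shows that $\phi_{R,n}^\ast-\phi_{0,n}^\ast\to0$. Thus $\phi_R(\xi_n)\ge\phi_0(\xi_n)=\phi_{R,n}^\ast-o(1)$, and (ii) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gelman}]
Let $g(\beta)=\min_{x\in\X}|f(x)^\T\beta|$. We first show that
\begin{equation}
\phi_{I,n}^\ast=p\,E\log(1+ne^{-g})+O(1).
\label{eq:grid}
\end{equation}
The upper bound follows from $w(\eta)\le e^{-|\eta|}$ and the boundedness of $f$.

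For the lower bound, take a full factorial design with $k=\lfloor n^{1/q}\rfloor$ equally spaced levels per factor, and place the remaining runs arbitrarily. Suppose that $n$ is large and $s\le\sqrt k$. Choose a cube of side $1/s$ in $\X$ that contains a minimizer of $|f(x)^\T\beta|$. The linear predictor is $Cs$-Lipschitz in $x$, so $w\ge C^{-1}e^{-g}$ on this cube. The cube contains a subgrid with $l=\lfloor(k-1)/(2s)\rfloor$ levels per factor, whose side is at least $1/(2s)$.

Let $r$ be the greatest degree of the monomials, and let $\|u\|=1$. Map the subgrid affinely onto the regular grid in $[0,1]^q$. The polynomial $u^\T f$ becomes a polynomial of degree at most $r$ whose coefficient vector has norm at least $C^{-1}s^{-r}$. This is because the inverse substitution increases that norm by a factor of at most $Cs^r$. As $l\to\infty$, the Gram matrix of the monomials of degree at most $r$, averaged over the grid, converges to a positive definite limit. The mean of $(u^\T f)^2$ over the subgrid is therefore at least $C^{-1}s^{-2r}$. Hence $M\succeq C^{-1}ne^{-g}s^{-q-2r}I$, and
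\[
\log|I+M|\ge p\log(1+ne^{-g})-C(1+\log s).
\]
On the event $s>\sqrt k$ we use $\log|I+M|\ge0$. That event has probability $O(k^{-1/2})$, so it contributes $o(1)$ to the right-hand side of \eqref{eq:grid}. This proves \eqref{eq:grid}.

Next,
\[
E\log(1+ne^{-g})=E(\log n-g)_++O(1)=\log n-\int_0^{\log n}\Pr(g>t)\,dt+O(1).
\]
Let $\beta_0$ be the intercept, and let $Y$ be the sum of the absolute values of the other coefficients. Then $|\beta_0|-Y\le g\le|\beta_0|$, where the upper bound comes from $x=0$. As $t\to\infty$,
\[
\Pr(|\beta_0|>t)=\frac2\pi\arctan\frac{10}{t}=\frac{20}{\pi t}+O(t^{-3}).
\]
By independence,
\[
\Pr(t<|\beta_0|\le t+Y)\le Ct^{-2}E\min(Y,t)=O(t^{-2}\log t).
\]
The integral above is therefore $(20/\pi)\log\log n+O(1)$. Combining this with \eqref{eq:grid} and Theorem~\ref{thm:designs}(i) completes the proof.
\end{proof}

\end{document}
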